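\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\fd}{fill}

\title{Asymptotically optimal linear prediction of random fields\\ for a single predictand and from point observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

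\begin{document}
\maketitle

\begin{abstract}
Kirchner and Bolin gave three conditions that characterize when kriging with an incorrect second order structure is asymptotically optimal on a compact metric space, uniformly over all predictands and for all consistent sequences of linear observations. They asked whether the conditions can be relaxed if uniformity is dropped. We show that they cannot: on an arbitrary index set, they are already necessary for any one fixed predictand and nested observations. We also compute the worst asymptotic loss of efficiency for every pair of models. We then restrict the observations to point values. For stationary fields on the $d$-dimensional torus whose true spectrum is of Mat\'ern type with smoothness $\nu$, we characterize all spectral densities that give asymptotically optimal prediction. The three conditions remain necessary exactly when $d\ge3$, or $d=2$ and $\nu>1/2$. In the other cases they are replaced by one of three slow variation conditions, and even the Cameron--Martin spaces may differ.
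\end{abstract}

\section{Introduction}

The best linear predictor, or kriging predictor, of a random field is computed from its mean and covariance functions. In practice one uses a working model $(\wt m,\wt\varrho)$ in place of the true pair $(m,\varrho)$. The working model is called asymptotically optimal if the ratio of its mean squared prediction error to the smallest possible one tends to $1$ as the observations become dense.

Stein \cite{S88,S90} proved asymptotic optimality when the two Gaussian measures are equivalent. He also treated stationary models whose spectral densities have a convergent ratio \cite{S93,S97,S99}, a condition that also underlies the recent non-Gaussian results of \cite{BA}. Kirchner and Bolin \cite[Theorem~3.8]{KB} found a characterization on compact metric spaces. The Cameron--Martin spaces must be norm equivalent, they must contain $m-\wt m$, and the covariances must be proportional up to a compact operator. These conditions were made explicit for Whittle--Mat\'ern fields in \cite{BK}.

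The necessity of the three conditions was derived from a strong hypothesis. Optimality has to hold uniformly over all predictands, and for all consistent sequences of observations. The observations may be arbitrary linear functionals and need not be nested. In \cite[Section~7]{KB} it is asked whether weaker conditions suffice without uniformity, and whether compactness of the index set can be removed. A further question is what happens in the usual setting of kriging, where only point values are observed.

Our first result, Theorem~\ref{thm:general}, settles the two questions of \cite{KB}. On any index set, optimality for one fixed predictand along nested observations already implies all three conditions. When they fail, the theorem gives the exact worst limiting ratio of the errors, which is the same for every predictand.

Our second result, Theorem~\ref{thm:points}, answers the third question for periodic stationary fields with a true spectrum of Mat\'ern type. It covers every dimension, every smoothness and every positive working spectral density. There are four regimes. In only one of them does the condition of \cite{KB} remain necessary.

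Several ingredients come from earlier work. The two-dimensional extremal configuration for projection with a wrong inner product is due to Cleveland \cite{C} and is also used in \cite{KB}. The aliasing argument on lattices follows Stein \cite{S97,S99}. Lemma~\ref{lem:trunc} is a quantitative version of the truncation theorems of Bourdaud and Meyer \cite{BM} and Oswald \cite{O}, and its proof uses $2$-variation as in \cite{BLS}. The almost flat designs in Section~\ref{sec:nec} were suggested by an example of Fefferman, Israel and Luli \cite{FIL} on Sobolev extension.

Section~\ref{sec:setting} describes the setting and Section~\ref{sec:results} states the results. They are proved in Sections~\ref{sec:proofs} and~\ref{sec:points}. Section~\ref{sec:appl} contains examples, and Section~\ref{sec:disc} discusses what remains open.

\section{Setting and problem formulation}\label{sec:setting}

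\subsection{Kriging with two models}

Let $Z$ be a random field on an arbitrary set. Let $\cV$ be an infinite-dimensional real vector space of linear functionals of $Z$, each of which has a finite mean and variance under both models. The basic example is the span of the point evaluations $\delta_x$. We write $(g,h)$ and $(g,h)_\sim$ for the covariance of $g(Z)$ and $h(Z)$ under the true and the working model. We assume that both are inner products, with norms $\|\cdot\|$ and $\|\cdot\|_\sim$, and that the completion $\cH$ of $(\cV,\|\cdot\|)$ is separable. The error in the mean is the linear functional $\ell(h)=\wt{\mathsf E}[h(Z)]-\mathsf E[h(Z)]$.

A finite set of observations spans a subspace $U\subset\cV$. Let $P_U$ and $\wt P_U$ be the orthogonal projections onto $U$ for the two inner products. The two kriging predictors of $h(Z)$ have errors $(h-P_Uh)(Z-m)$ and $(h-\wt P_Uh)(Z-\wt m)$. Under the true model, the ratio of their mean squared errors is
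\begin{equation}\label{eq:ratio}
\cR(h,U)=\frac{\|h-\wt P_Uh\|^2+\ell(h-\wt P_Uh)^2}{\|h-P_Uh\|^2}\ \ge1,\qquad h\in\cV\setminus U.
\end{equation}
We put $\cR(U)=\sup_{h\notin U}\cR(h,U)$. Note that $\cR(th+y,U)=\cR(h,U)$ for $t\neq0$ and $y\in U$.

A sequence $(U_n)$ of finite-dimensional subspaces is \emph{admissible} if $\|h-P_{U_n}h\|\to0$ for all $h\in\cV$. It is \emph{nested} if $U_n\subset U_{n+1}$ and $\dim U_n=n$.

\subsection{Point observations of periodic fields}\label{sec:torus}

Let $\T^d=\R^d/\Z^d$ and $e_k(x)=\exp(2\pi i k\cdot x)$. We consider two centered models
\[
\varrho(x,x')=\sum_{k\in\Z^d}f(k)e_k(x-x'),\qquad \wt\varrho(x,x')=\sum_{k\in\Z^d}\wt f(k)e_k(x-x'),
\]
where $f$ and $\wt f$ are positive, even and summable. The true model is of Mat\'ern type, that is,
\begin{equation}\label{eq:matern}
f(k)\asymp(1+|k|)^{-2s},\qquad s=\nu+d/2,\qquad \nu>0 .
\end{equation}
Nothing more is assumed about $\wt f$. Here $\cV$ is the Hilbert space of real distributions $h$ with $\sum_k(f(k)+\wt f(k))|h(e_k)|^2<\infty$.

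A \emph{design} is a nonempty finite set $F\subset\T^d$. Put $U_F=\operatorname{span}\{\delta_x:x\in F\}$ and $\fd(F)=\max_x\dist(x,F)$. The map $x\mapsto\delta_x\in\cV$ is continuous and its range spans a dense subspace. Hence every $h\in\cV$ is approximated by $U_F$, in the norm of $\cV$, as $\fd(F)\to0$.

\section{Main results}\label{sec:results}

\subsection{General observations}

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}[label=\Roman*.]
\item The norms $\|\cdot\|$ and $\|\cdot\|_\sim$ are equivalent on $\cV$. In this case $(g,h)_\sim=(Ag,h)$ for a bounded, positive, invertible operator $A$ on $\cH$.
\item The functional $\ell$ is bounded with respect to $\|\cdot\|$.
\item The operator $A-aI$ is compact for some $a\in(0,\infty)$.
\end{enumerate}
\end{assumption}

In the setting of \cite{KB} this is their Assumption~3.3; see their Proposition~3.5 and Lemma~4.1. If I and II hold, one may replace $\cV$ by $\cH$. In that case let $a_-$ and $a_+$ be the minimum and maximum of the essential spectrum of $A$. Define
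\[
\kappa=\frac{(a_-+a_+)^2}{4a_-a_+}\quad\text{if I and II hold},\qquad \kappa=\infty\quad\text{otherwise}.
\]
Thus $\kappa=1$ if and only if I--III hold.

\begin{theorem}\label{thm:general}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Every admissible sequence satisfies $\limsup_n\cR(U_n)\le\kappa$.
\item For every $h\in\cV\setminus\{0\}$ there is a nested admissible sequence, with $h\notin U_n$ for all $n$, such that $\limsup_n\cR(h,U_n)=\kappa$.
\end{enumerate}
In particular, for any one $h\neq0$, the convergence $\cR(h,U_n)\to1$ holds for all nested admissible sequences avoiding $h$ if and only if Assumptions~\ref{ass}.I--III are satisfied.
\end{theorem}

One may take $h=\delta_{x^*}$, with observations that are finite linear combinations of point values. Setting $\ell=0$ gives the corresponding result for error variances. The proof also applies, with the same $\kappa$, when the two models are interchanged in \eqref{eq:ratio}.

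Uniformity is immaterial even for a prescribed sequence of observations.

\begin{proposition}\label{prop:baire}
Suppose that $\cV$ is complete in a norm for which $\|\cdot\|$, $\|\cdot\|_\sim$ and $\ell$ are continuous. Suppose also that $\dist(h,U_n)\to0$ in this norm for all $h\in\cV$. Then $\limsup_n\cR(h,U_n)=\limsup_n\cR(U_n)$ for all $h$ in a residual subset of $\cV$ that is disjoint from $\bigcup_nU_n$.
\end{proposition}

\begin{remark}
Theorem~3.8 of \cite{KB} also lists two assertions that compare the error predicted by one model with that under the other. We leave these out because they need not imply I. Let $m=\wt m$ and $\varrho=\wt\varrho+\phi\otimes\phi$, where $\phi$ is continuous and lies outside the Cameron--Martin space of $\wt\varrho$. Then I fails. However, $\|g\|_\sim^2=\|g\|^2-(g,\xi)^2$ for some $\xi\in\cH$. Hence $\|g\|_\sim/\|g\|\to1$ uniformly over $g\perp U_n$, for every admissible sequence.
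\end{remark}

\subsection{Point observations}

In the setting of Section~\ref{sec:torus}, let $w=\wt f/f$ and $w_j=w(2^j\iota_1)$, where $\iota_1,\dots,\iota_d$ are the coordinate vectors. For $p\le q$ put
\[
\omega(p,q)=1-\frac{\bigl(\sum_{j=p}^qw_j\bigr)^2}{(q-p+1)\sum_{j=p}^qw_j^2}.
\]
We consider four conditions.
\begin{enumerate}
\item[(S)] $w(k)/w(l)\to1$ whenever $|k|\to\infty$ and $|k|\asymp|l|$.
\item[(V)] Condition (S) holds, and $\sup_{q\ge p}\omega(p,q)\to0$ as $p\to\infty$.
\item[(L)] $w(k)/w(l)\to1$ whenever $|k|\to\infty$ and $\log|k|\asymp\log|l|$.
\item[(C)] $w(k)\to a$ as $|k|\to\infty$, for some $a\in(0,\infty)$.
\end{enumerate}
Since $A$ is diagonal with entries $w(k)$, condition (C) is equivalent to Assumptions~\ref{ass}.I--III; compare \cite[Section~6.2]{KB}.

\begin{theorem}\label{thm:points}
Assume \eqref{eq:matern}. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
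\item $\cR(U_F)\to1$ as $\fd(F)\to0$.
\item For every dense sequence $x_1,x_2,\dots$ of distinct points, with $F_n=\{x_1,\dots,x_n\}$, and every $h\in\cV\setminus\bigcup_nU_{F_n}$, we have $\cR(h,U_{F_n})\to1$.
\item The ratio $w$ satisfies the condition in the following table.
\end{enumerate}
\begin{center}
\begin{tabular}{l|c}
dimension and smoothness & condition\\\hline
$d=1$ and $\nu\notin\N$, or $d=2$ and $\nu<1/2$ & {\rm(S)}\\
$d=1$ and $\nu\in\N$ & {\rm(V)}\\
$d=2$ and $\nu=1/2$ & {\rm(L)}\\
$d=2$ and $\nu>1/2$, or $d\ge3$ & {\rm(C)}
\end{tabular}
\end{center}
\end{theorem}

Section~\ref{sec:appl} shows that (S), (V) and (L) are all strictly weaker than (C). So the conditions of \cite{KB} are necessary for point observations precisely in the last row.

\section{Proofs of the general results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
We may assume I and II. Let $h_n\notin U_n$, and let $g_n$ be $h_n-\wt P_{U_n}h_n$ normalized so that $\|g_n\|=1$. Then
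\begin{equation}\label{eq:angle}
\cR(h_n,U_n)=\frac{1+\ell(g_n)^2}{1-\|P_{U_n}g_n\|^2}.
\end{equation}
Since $Ag_n\perp U_n$, admissibility shows that $Ag_n$, and hence $g_n$, tends weakly to zero. Thus $\ell(g_n)\to0$. With $c=(a_-+a_+)/2$ we have $P_{U_n}g_n=P_{U_n}(I-A/c)g_n$. So $\limsup\|P_{U_n}g_n\|$ is at most the essential norm of $I-A/c$, which is $(a_+-a_-)/(a_++a_-)$. Insert this in \eqref{eq:angle}.
\end{proof}

\begin{lemma}\label{lem:lower}
For every finite-dimensional $W_0\subset\cV$, the supremum of $\cR(W)$ over finite-dimensional $W\supset W_0$ is at least $\kappa$.
\end{lemma}

\begin{proof}
Suppose that the supremum is $M<\infty$. Then
\begin{equation}\label{eq:M}
\|g-\wt P_Wg\|^2+\ell(g-\wt P_Wg)^2\le M\|g-P_Wg\|^2\qquad(g\in\cV,\ W\supset W_0).
\end{equation}
Hence $\wt P_{W_0}$ and $\ell\circ(I-\wt P_{W_0})$ are $\|\cdot\|$-bounded. As $\wt P_{W_0}$ has finite rank, II follows. Moreover, $\cV'=\ker P_{W_0}\cap\ker\wt P_{W_0}$ is $\|\cdot\|$-closed in $\cV$ and has finite codimension.

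Let $\lambda_1\le\lambda_2$ be the extreme values of $Q(y)=\|y\|_\sim^2/\|y\|^2$ on a plane in $\cV'$. Choose a basis $y_1,y_2$ of the plane that is orthogonal for both inner products, with $\|y_i\|_\sim=1$ and $Q(y_i)=\lambda_i$. Put $g=y_1-y_2$ and $W=W_0+\R(y_1+y_2)$. Then $\wt P_Wg=0$ and $\|P_Wg\|/\|g\|=(\lambda_2-\lambda_1)/(\lambda_2+\lambda_1)$. Therefore $(\lambda_1+\lambda_2)^2/(4\lambda_1\lambda_2)\le M$. Any two vectors lie in a plane, so the infimum $b_-$ and supremum $b_+$ of $Q$ on $\cV'$ satisfy
\begin{equation}\label{eq:bpm}
0<b_-\le b_+<\infty,\qquad (b_-+b_+)^2/(4b_-b_+)\le M .
\end{equation}

Write $\cV=\cV'\oplus E$ with $\dim E<\infty$. Both coordinate projections are $\|\cdot\|$-bounded, so $\|\cdot\|_\sim$ is bounded by a multiple of $\|\cdot\|$. If the reverse bound fails, there are $y_n$ with $\|y_n\|=1$ and $\|y_n\|_\sim\to0$. Along a subsequence their $E$-components converge. Their $\cV'$-components are then Cauchy for $\|\cdot\|_\sim$, and so for $\|\cdot\|$ by \eqref{eq:bpm}. Choose $N$ with $\|y_n-y_N\|^2\le1/(2M)$ for $n\ge N$, and let $W=W_0+\R y_N$. Since $\wt P_Wy_n\to0$, taking $g=y_n$ in \eqref{eq:M} gives $1\le1/2$ in the limit. This contradiction proves I.

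The closure of $\cV'$ in $\cH$ has finite codimension, so $b_-\le a_-$ and $a_+\le b_+$ by Weyl's criterion. Now \eqref{eq:bpm} gives $\kappa\le M$.
\end{proof}

The next lemma transfers the inefficiency of an arbitrary predictand to a prescribed one.

\begin{lemma}\label{lem:transfer}
Let $U\subset\cV$ be finite-dimensional, $h\notin U$ and $c<\kappa$. There is a finite-dimensional $U^+\supset U$ with $h\notin U^+$ and $\cR(h,U^+)>c$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:lower} gives $W\supset U+\R h$ and $g\notin W$ with $\cR(g,W)>c$. Write $W=U'\oplus\R h$ with $U\subset U'$, and put $U_t=U'+\R(h-tg)$. For $t\neq0$ we have $h\notin U_t$ and $h-tg\in U_t$. Hence $\cR(h,U_t)=\cR(g,U_t)$. As $t\to0$, a basis of $U_t$ converges to a basis of $W$ inside the finite-dimensional space $W+\R g$. So $\cR(g,U_t)\to\cR(g,W)$, and we take $U^+=U_t$ with $t$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
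Let $(v_j)$ be dense in $(\cV,\|\cdot\|)$, and let $c_j<\kappa$ increase to $\kappa$. Start from $U=\{0\}$. At step $j$, adjoin to $U$ a vector outside $U+\R h$ within distance $1/j$ of $v_j$; this keeps $h\notin U$. Then enlarge $U$ by Lemma~\ref{lem:transfer} with $c=c_j$. Refine the resulting chain so that the dimension increases by one at a time. This gives a nested admissible sequence with $\limsup\cR(h,U_n)\ge\kappa$. Equality follows from (i).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:baire}]
Let $c<\limsup\cR(U_n)$ and $N\in\N$. The set of $h$ such that $h\notin U_n$ and $\cR(h,U_n)>c$ for some $n\ge N$ is open. It is also dense. Indeed, given $h_0$, choose a large $n$ with $\cR(U_n)>c$, a vector $y\in U_n$ close to $h_0$, and $g$ with $\cR(g,U_n)>c$. Then $y+tg$ belongs to the set for every $t\neq0$. Each $U_n$ is nowhere dense. Apply Baire's theorem, with rational $c$.
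\end{proof}

\section{Proof of the result for point observations}\label{sec:points}

Clearly (i) implies (ii) in Theorem~\ref{thm:points}. We prove (iii)$\Rightarrow$(i) in Sections~\ref{sec:suff}--\ref{sec:d2} and (ii)$\Rightarrow$(iii) in Section~\ref{sec:nec}. We write $\|\cdot\|_\sigma$ for the norm of the Sobolev space $H^\sigma(\T^d)$, so that $\|\cdot\|_0$ is the $L_2$ norm. Constants implied by $\lesssim$ may depend on the two models, but not on the design.

\subsection{Preliminaries}

Let $T$ be the Fourier multiplier with symbol $T(k)=1/w(k)$, and put $\theta(F)=(1-1/\cR(U_F))^{1/2}$.

\begin{lemma}\label{lem:theta}
We have
\begin{equation}\label{eq:theta}
\theta(F)\asymp\sup\frac{|y(Tu)|}{\|y\|\,\|Tu\|_s},
\end{equation}
where the supremum is over nonzero $y\in U_F$ and nonzero real trigonometric polynomials $u$ vanishing on $F$. Complex $y$ and $u$ may also be allowed. Under {\rm(S)}, so may smooth $u$.
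\end{lemma}

\begin{proof}
By \eqref{eq:angle}, $\theta(F)$ is the supremum of $|(g,y)|/(\|g\|\|y\|)$ over $y\in U_F$ and $g\in\cV$ with $(g,U_F)_\sim=0$. These $g$ form a closed subspace of finite codimension in $\cV$, so the trigonometric polynomials in it are dense. Put $u(x)=(g,\delta_x)_\sim$. The constraint on $g$ says that $u|_F=0$. In Fourier coefficients one sees that $(g,y)=y(Tu)$ and $\|g\|^2=\sum_k|\widehat{Tu}(k)|^2/f(k)\asymp\|Tu\|_s^2$. For complex $y,u$, take real and imaginary parts. Under (S), both $w$ and $1/w$ grow more slowly than any power of $|k|$, so every smooth $u$ comes from some $g\in\cV$.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $\phi$ be a trigonometric polynomial on $\T^d$ of degree at most $\lambda$, where $\lambda\ge1$ and $d\le2$.
\begin{enumerate}[label=(\alph*)]
\item For cubes $Q$ of side $\asymp r$ with bounded overlap modulo $1$, we have $\sum_Q\sup_Q|\phi|^2\lesssim\max(\lambda,1/r)^d\|\phi\|_0^2$.
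\item If $d=1$, then for intervals $J$ of any lengths with bounded overlap modulo $1$, we have $\sum_J(\osc_J\phi)^2\lesssim\lambda\|\phi\|_0^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Sobolev's inequality on subcubes of side $\asymp\min(1/\lambda,r)$, sum, and use Bernstein's inequality. For (b), it suffices in the same way to show that $(\osc_J\phi)^2\lesssim\int_J(\lambda|\phi|^2+\lambda^{-1}|\phi'|^2)$. If $|J|\le1/\lambda$, this is the Cauchy--Schwarz inequality. Otherwise it is Sobolev's inequality on subintervals of length $1/\lambda$.
\end{proof}

Let $D_i$ be the Fourier projection onto $2^{i-1}<|k|\le2^i$, with $D_0$ the projection onto $|k|\le1$. Put $\lambda_j=2^j$, except that $\lambda_j=2^{2^j}$ when $(d,\nu)=(2,1/2)$. Let $S_j$ be the projection onto $|k|\le\lambda_j$, let $\Delta_j=S_j-S_{j-1}$ with $S_{-1}=0$, and put $T_j=T(\lambda_j\iota_1)$. We call the frequencies selected by $\Delta_j$ the $j$th block.

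Fix $\tau\in(0,1/2]$, sufficiently small in terms of $d$ and $\nu$. A sequence of functions $(\phi_j)_{j\ge0}$ has \emph{size} $(\gamma_j)$ if
\[
\|\Delta_i\phi_j\|_s\lesssim2^{-\tau|i-j|}\gamma_j\qquad(i,j\ge0).
\]
When $\lambda_j=2^j$, it is sufficient that, for some fixed $\sigma\ge s+\tau$,
\begin{equation}\label{eq:crit}
\|\phi_j\|_0+2^{-j\sigma}\|\phi_j\|_\sigma\lesssim2^{-js}\gamma_j .
\end{equation}
For a given function $u$ we put $c_j=\sum_i2^{-\tau|i-j|}\|\Delta_iu\|_s$. Then $c_j\asymp c_{j+1}$.

\begin{lemma}\label{lem:orth}
Assume {\rm(S)}, and {\rm(L)} if $(d,\nu)=(2,1/2)$. There are numbers $\eta_j\to0$ such that, whenever $(\phi_j)$ has size $(\gamma_j)$,
\[
\Bigl\|\sum_j\phi_j\Bigr\|_s^2\lesssim\sum_j\gamma_j^2,\qquad
\Bigl\|\sum_j(T-T_j)\phi_j\Bigr\|_s^2\lesssim\sum_j(\eta_jT_j\gamma_j)^2 .
\]
Moreover, $\sum_j(T_jc_j)^2\lesssim\|Tu\|_s^2$.
\end{lemma}

\begin{proof}
The ratio of two values of $T$ in equal or adjacent blocks tends to $1$. Hence, for $k$ in block $i$, both $T(k)/T_j$ and its reciprocal are $\lesssim2^{\tau|i-j|/4}$. Also, $T(k)/T_j\to1$ as $j\to\infty$ with $|i-j|$ bounded. Therefore
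\[
\eta_j:=\sup_i\ \max_{k\text{ in block }i}2^{-\tau|i-j|/2}\,|T(k)/T_j-1|\longrightarrow0 .
\]
All three estimates now follow from orthogonality of the blocks and Young's inequality $\ell^1*\ell^2\subset\ell^2$.
\end{proof}

\subsection{Sufficiency}\label{sec:suff}

Under (C), assertion (i) follows from Theorem~\ref{thm:general}(i). In the other cases we decompose a function vanishing on $F$ into pieces that live at one scale each and still vanish on $F$. For integer $\nu$ there are additional terms, which come from isolated clusters of points.

\begin{proposition}\label{prop:dec}
Let $d=1$, or $d=2$ and $\nu\le1/2$. Every real trigonometric polynomial $u$ vanishing on a design $F$ can be written as $u=\sum_j(\phi_j+z_j)$, where $\phi_j|_F=0$ and $(\phi_j)$ has size $(c_j)$. Here $z_j=0$ unless $d=1$ and $\nu\in\N$. In that case
\[
z_j=\sum_{C:\,j\in J_C}\alpha_{C,j}\psi_{C,j},
\]
where $C$ ranges over a finite set, each $J_C$ is a finite interval of integers, and:
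\begin{enumerate}[label=(\alph*)]
\item $\sum_{j\in J_C}\alpha_{C,j}=0$ and $\sum_C\alpha_{C,j}^2\lesssim c_j^2$;
\item the restriction $\psi_{C,j}|_F$ does not depend on $j\in J_C$;
\item for any numbers $\beta_{C,j}$, the sequence $(\sum_C\beta_{C,j}\psi_{C,j})_j$ has size $((\sum_C\beta_{C,j}^2)^{1/2})_j$;
\item $2^{-\min J_C}\le2\fd(F)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (iii)$\Rightarrow$(i), given Proposition~\ref{prop:dec}]
Let $u|_F=0$ and $\|Tu\|_s=1$. By \eqref{eq:theta}, it suffices to find $v\in H^s$ with $v|_F=0$ such that $\|Tu-v\|_s\to0$ as $\fd(F)\to0$, uniformly in $u$. Let $\beta_{C,j}=T_j\alpha_{C,j}$, and let $\bar\beta_C$ be its average over $j\in J_C$. Put
\[
v=\sum_jT_j\phi_j+\sum_C\sum_{j\in J_C}(\beta_{C,j}-\bar\beta_C)\psi_{C,j}.
\]
The series converges in $H^s$ by Lemma~\ref{lem:orth}, and $v|_F=0$ by (b). We have
\[
Tu-v=\sum_j(T-T_j)(\phi_j+z_j)+\sum_C\sum_{j\in J_C}\bar\beta_C\psi_{C,j},
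\]
so Lemma~\ref{lem:orth} together with (a) and (c) gives
\begin{equation}\label{eq:two}
\|Tu-v\|_s^2\lesssim\sum_j(\eta_jT_jc_j)^2+\sum_C|J_C|\,\bar\beta_C^2 .
\end{equation}

Since $w$ grows more slowly than any power, $u$ is bounded in a H\"older norm. As $u|_F=0$, it follows that $\sup|u|\to0$, and so $\|\Delta_iu\|_s\to0$ for each $i$. Also $\|\Delta_iu\|_s\lesssim2^{\tau i/4}$, so $c_j\to0$ for each $j$. These limits are uniform in $u$. Since $\eta_j\to0$ and $\sum(T_jc_j)^2\lesssim1$, the first sum in \eqref{eq:two} tends to zero.

The second sum is present only under (V). By (a), the vector $(\beta_{C,j})_{j\in J_C}$ is orthogonal to $(w_j)_{j\in J_C}$. The component of $(1,\dots,1)$ orthogonal to the latter vector has squared length $|J_C|\,\omega(\min J_C,\max J_C)$. Thus
\[
|J_C|\,\bar\beta_C^2\le\omega(\min J_C,\max J_C)\sum_j\beta_{C,j}^2 .
\]
Finally $\sum_{C,j}\beta_{C,j}^2\lesssim\sum_j(T_jc_j)^2\lesssim1$, and $\omega(\min J_C,\max J_C)\to0$ uniformly by (d) and (V).
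\end{proof}

To prove Proposition~\ref{prop:dec}, we construct functions $V_j$ such that $E_j=V_j-S_ju$ has size $(c_j)$. With $V_{-1}=E_{-1}=0$, the differences $V_j-V_{j-1}=\Delta_ju+E_j-E_{j-1}$ then have size $(c_j)$. They sum to $u$, because $c_j\to0$. If every $V_j$ vanishes on $F$, these differences are the required $\phi_j$. In both constructions we fix $j$ and write
\[
r=2^{-j},\qquad g=S_ju,\qquad \bar u=u-g .
\]
Note that $g=-\bar u$ on $F$.

\subsection{The decomposition in one dimension}\label{sec:d1}

Let $n=\lfloor\nu\rfloor$, so that $n+1/2\le s<n+3/2$. We regard $F$ as a periodic subset of $\R$ and count intervals and clusters modulo $1$. For a dyadic interval $I$ of length $r$, let $I^*$ be its closed $(n+3)r$-neighborhood. Put $[\phi]^2=\sum_I\sup_{I^*}|\phi|^2$. Apply Lemma~\ref{lem:sample}(a) to each $D_iu$ and sum the geometric series. This gives
\begin{equation}\label{eq:basic}
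r^l[\bar u^{(l)}]\lesssim r^\nu c_j\quad(l<\nu),\qquad
r^l[g^{(l)}]\lesssim r^\nu c_j\quad(s<l\le n+2).
\end{equation}
In the same way, $r^{n-1/2}\|\bar u^{(n)}\|_0\lesssim r^\nu c_j$.

\emph{Step 1: an estimate near the design.} Call $I$ \emph{good} if $I^*$ contains $n+1$ points of $F$. If $\nu=n$, we also require that these points span an interval of length at least $r/4$. We claim that
\begin{equation}\label{eq:good}
\sum_{I\text{ good}}r^{2l}\sup_{I^*}|g^{(l)}|^2\lesssim r^{2\nu}c_j^2\qquad(l=n,\ n+1).
\end{equation}

Suppose that $\nu=n$. The case $l=n+1$ is contained in \eqref{eq:basic}. The $n$th divided difference of $u$ at the $n+1$ points vanishes. By Peano's formula, $\int u^{(n)}B=0$ for a B-spline probability density $B\lesssim1/r$ supported in $I^*$. Hence
\[
\min_{I^*}|g^{(n)}|\lesssim r^{-1/2}\|\bar u^{(n)}\|_{L_2(I^*)}.
\]
Since $\osc_{I^*}g^{(n)}\lesssim r\sup_{I^*}|g^{(n+1)}|$, the case $l=n$ follows.

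Suppose that $\nu>n$. By Rolle's theorem, $u^{(n)}$ has a zero $\xi_I\in I^*$, and there $|g^{(n)}|=|\bar u^{(n)}|$. By the first estimate in \eqref{eq:basic}, it is therefore enough to treat $l=n+1$. Let $I'$ be the $(2n+8)$th good interval to the right of $I$, and let $J_I$ be the convex hull of $I^*\cup I'^*$. The map $I\mapsto I'$ is a bijection, the intervals $J_I$ have bounded overlap, and $\xi_{I'}-\xi_I\ge r$. The mean value theorem gives
\[
r\sup_{I^*}|g^{(n+1)}|\le|\bar u^{(n)}(\xi_I)|+|\bar u^{(n)}(\xi_{I'})|+r\osc_{J_I}g^{(n+1)} .
\]
By Lemma~\ref{lem:sample}(b),
\[
\Bigl(\sum_I(\osc_{J_I}g^{(n+1)})^2\Bigr)^{1/2}\lesssim\sum_{i\le j}2^{i(n+1-\nu)}\|D_iu\|_s\lesssim r^{\nu-n-1}c_j .
\]
Together with \eqref{eq:basic}, this proves \eqref{eq:good}.

\emph{Step 2: the functions $V_j$.} Split $F$ into \emph{clusters}, that is, maximal chains of consecutive points with gaps at most $r$. For a cluster $C$, choose a smooth $\chi_{C,j}$ that equals $1$ on the convex hull of $C$, is supported within distance $r/3$ of it, and satisfies $|\chi_{C,j}^{(l)}|\lesssim r^{-l}$. If all of $F$ is one cluster, take $\chi_{C,j}=1$. Define $G_C$ as follows.
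\begin{itemize}
\item If $|C|\le n$, let $G_C$ be the polynomial of degree less than $|C|$ that interpolates $g$ on $C$.
\item If $\nu=n$, $|C|>n$ and $\diam C\le r/2$, call $C$ \emph{tight}. Let $x_C$ be its first point, and let $\pi_C$ be the monic polynomial of degree $n$ vanishing at its first $n$ points. Put $a_{C,j}=g^{(n)}(x_C)/n!$ and $G_C=g-a_{C,j}\pi_C$.
\item In all other cases let $G_C=g$.
\end{itemize}
Let $V_j=g-\sum_C\chi_{C,j}G_C$, where the sum is extended periodically. Then $V_j=a_{C,j}\pi_C$ on each tight cluster $C$, and $V_j=0$ on the rest of $F$.

Consider the pairs $(I,C)$ such that $I$ meets the support of $\chi_{C,j}$. Each $I$ occurs in boundedly many pairs, and $C$ has a point $x$ within $r/2$ of $I$. In the first two cases $C\subset I^*$. In the third case $I$ is good. To see this, take $n+1$ consecutive points of $C$ that include $x$. If $\nu=n$ and their span is at most $r/2$, extend the chain until its span exceeds $r/2$, and select $n+1$ of its points including both ends. We claim that
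\begin{equation}\label{eq:G}
\sum_{(I,C)}r^{2l}\sup_{I^*}|G_C^{(l)}|^2\lesssim r^{2\nu}c_j^2\qquad(0\le l\le n+2).
\end{equation}

If $|C|\le n$, then $G_C$ interpolates $-\bar u$. Newton's formula involves only divided differences of order less than $n$, so \eqref{eq:basic} applies. Now let $|C|>n$. The case $l=n+2$ follows from \eqref{eq:basic}. If $C$ is not tight, the cases $l=n,n+1$ follow from \eqref{eq:good}. If $C$ is tight, they follow from \eqref{eq:basic} and $G_C^{(n)}(x_C)=0$. Finally, $G_C+\bar u$ has $n$ zeros in $I^*$. For $l<n$, Rolle's theorem thus gives
\[
\sup_{I^*}|G_C^{(l)}|\lesssim\sup_{I^*}|\bar u^{(l)}|+r\sup_{I^*}|G_C^{(l+1)}|,
\]
and \eqref{eq:G} follows by downward induction on $l$.

By \eqref{eq:G} and Leibniz's rule, $E_j$ satisfies \eqref{eq:crit} with $\sigma=n+2$ and $\gamma_j=c_j$. This proves the proposition for $\nu\notin\N$.

\emph{Step 3: tight clusters.} Let $\nu=n$, and let $C$ be tight at some level. It is a tight cluster at level $j$ exactly when
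\[
2\diam C\le2^{-j}<\dist(C,F\setminus C).
\]
These levels form an interval $\{p,\dots,q\}$ with $p\ge1$. Put $J_C=\{p,\dots,q+1\}$ and $a_{C,p-1}=a_{C,q+1}=0$. For $j\in J_C$ define
\[
\alpha_{C,j}=a_{C,j}-a_{C,j-1},\qquad \psi_{C,j}=\chi_{C,j}\pi_C,
\]
where $\chi_{C,q+1}$ is chosen by the same rule as the other cutoffs. The function $\psi_{C,j}$ equals $\pi_C$ on $C$ and vanishes on the rest of $F$. This gives (b), and shows that $\phi_j=V_j-V_{j-1}-z_j$ vanishes on $F$. Property (d) is immediate.

For fixed $j$, the supports of the $\psi_{C,j}$ have length $O(r)$ and overlap at most twice, and $|\psi_{C,j}^{(l)}|\lesssim r^{n-l}$. So (c) follows from \eqref{eq:crit}.

The first part of (a) is a telescoping sum. For the second part, consider first the clusters with $p<j\le q$. For these, $\alpha_{C,j}=(D_ju)^{(n)}(x_C)/n!$, and the points $x_C$ are $r$-separated. Their contribution is $\lesssim c_j^2$ by Lemma~\ref{lem:sample}(a). The remaining coefficients are $a_{C,p}$ and $-a_{C,q}$. At level $p$, the nearest point of $F\setminus C$ is at a distance in $(2^{-p},2^{1-p}]$ from $C$. At level $q$, we have $\diam C>2^{-q}/4$. At both levels, the dyadic interval containing $x_C$ is therefore good. So \eqref{eq:good} with $l=n$, applied at levels $j$ and $j-1$, completes the proof of (a).

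By (a) and (c), $(z_j)$ has size $(c_j)$, and hence so does $(\phi_j)$. \qed

\subsection{The decomposition in two dimensions}\label{sec:d2}

Here we make $g$ vanish on $F$ by truncating its small values.

\begin{lemma}\label{lem:trunc}
Let $\Phi\colon\R\to\R$ be $1$-Lipschitz, and suppose that
\begin{equation}\label{eq:Phi}
|\Phi(y+t)-2\Phi(y)+\Phi(y-t)|\le Kt^2/\max(|t|,|y|)\qquad(t\neq0).
\end{equation}
Let $v\in C^\infty(\T^2)$ be real, and put $b_l=\|D_lv\|_{3/2}$. Then, for $i\ge1$,
\[
\|D_i\Phi(v)\|_{3/2}\lesssim\sum_l2^{-|l-i|/2}b_l+K\sum_lb_l .
\]
\end{lemma}

\begin{proof}
Let $\eps=2^{-i-1}$, and let $\nabla^2_\eps$ be the second difference with step $\eps$ in a coordinate direction. On a line in this direction, put $v_m=v(x+m\eps)$ and $d_m=v_{m+1}-v_m$. These sequences have period $1/\eps$. Since $v_{m-1}=v_m-d_m+(d_m-d_{m-1})$,
\[
|\Phi(v_{m+1})-2\Phi(v_m)+\Phi(v_{m-1})|\le|d_m-d_{m-1}|+K\rho_m,\qquad \rho_m=\frac{d_m^2}{\max(|d_m|,|v_m|)},
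\]
where $\rho_m=0$ if $d_m=0$.

Let $m_0=0$, and let $m_{a+1}$ be the first $m>m_a$ with $|d_m-d_{m_a}|\ge|d_{m_a}|/2$. The $d_m$ sum to zero over a period, so $m_{a+1}\le m_a+1/\eps$. For $m_a\le m<m_{a+1}$, the sequence $v_m$ is monotone with steps comparable to $|d_{m_a}|$. Hence the sum of $\rho_m^2$ over this range is
\[
\lesssim d_{m_a}^2\sum_{k\ge0}(1+k)^{-2}\lesssim|d_{m_{a+1}}-d_{m_a}|^2 .
\]
Sum over those $a$ with $m_a<1/\eps$, and write $d_m=\int_0^\eps v'(x+m\eps+t)\,dt$. Minkowski's inequality and Lemma~\ref{lem:sample}(b) give
\[
\Bigl(\sum_{0\le m<1/\eps}\rho_m^2\Bigr)^{1/2}\lesssim\eps\sum_l2^{l/2}\|(D_lv)'\|_{L_2(\text{line})}.
\]
Square this, and integrate over $x\in[0,\eps)$ and over the parallel lines. We obtain
\[
\|\nabla_\eps^2\Phi(v)\|_0\lesssim\|\nabla_\eps^2v\|_0+K\eps^{3/2}\sum_lb_l .
\]
By Parseval's identity, $\|D_i\Phi(v)\|_0$ is bounded by a constant times the sum of the left-hand sides for the two directions. Also, $\|\nabla_\eps^2v\|_0\lesssim\sum_l\min(1,2^l\eps)^2\,2^{-3l/2}b_l$. Multiplying by $2^{3i/2}$ proves the lemma.
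\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dec} for $d=2$ and $\nu<1/2$]
Here $1<s<3/2$. Let $(\chi_Q)$ be a smooth nonnegative partition of unity at scale $r$, and put
\[
G=\sum_Q\Bigl(\sup_{\operatorname{supp}\chi_Q}|\bar u|\Bigr)\chi_Q\ \ge|\bar u| .
\]
By Lemma~\ref{lem:sample}(a),
\[
\|G\|_0+r^2\|G\|_2\lesssim r\sum_{i>j}2^{i(1-s)}\|D_iu\|_s\lesssim r^sc_j .
\]
Consequently $\sum_l\|D_lG\|_{3/2}\lesssim r^{s-3/2}c_j$. The same bound holds for $g$, since $s<3/2$. Define
\[
V_j=(g-G)_+-(-g-G)_+ .
\]
On $F$ we have $|g|=|\bar u|\le G$, so $V_j|_F=0$. Since $|E_j|\le G$, we get $\|D_iE_j\|_s\lesssim2^{-(j-i)s}c_j$ for $i\le j$. The function $\Phi(y)=y_+$ satisfies \eqref{eq:Phi} with $K=1$. So Lemma~\ref{lem:trunc} gives $\|D_iE_j\|_s\lesssim2^{-(i-j)(3/2-s)}c_j$ for $i>j$. Thus $(E_j)$ has size $(c_j)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dec} for $d=2$ and $\nu=1/2$]
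Here $s=3/2$. Put $L=2^j$ and $N=\lambda_j=2^L$. By homogeneity we may assume that $c_j=1$. With $b_l=\|D_lg\|_{3/2}$, the Cauchy--Schwarz inequality in each block gives
\begin{equation}\label{eq:critical}
\sum_lb_l\lesssim\sum_{i\le j}2^{i/2}\|\Delta_iu\|_s\lesssim L^{1/2},\qquad
\sup|\bar u|\lesssim\sum_{i>j}\lambda_{i-1}^{-1/2}\|\Delta_iu\|_s\lesssim N^{-1/2}.
\end{equation}
Choose $\eps\asymp N^{-1/2}$ with $\sup|\bar u|\le\eps$. Define $\Phi$ by $\Phi(0)=0$ and
\[
\Phi'(y)=\min\Bigl\{1,\frac{\log_+(|y|/\eps)}{\log N^{1/4}}\Bigr\},
\]
and put $V_j=\Phi(g)$. As $\Phi=0$ on $[-\eps,\eps]$, we have $V_j|_F=0$. The left-hand side of \eqref{eq:Phi} is
\[
\lesssim L^{-1}\int_0^{|t|}\Bigl|\log\Bigl|\frac{y+z}{y-z}\Bigr|\Bigr|\,dz\lesssim L^{-1}\frac{t^2}{\max(|t|,|y|)},
\]
so \eqref{eq:Phi} holds with $K\lesssim1/L$.

We have $|\Phi(y)-y|\le\eps N^{1/4}$ and $|\Phi''|\lesssim1/\eps$. The chain rule, \eqref{eq:critical} and the embedding $H^{1/2}\subset L_4$ give
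\[
\sup|E_j|\lesssim N^{-1/4},\qquad \|E_j\|_2\lesssim1+\|g\|_2+\eps^{-1}\|\nabla g\|_{L_4}^2\lesssim N .
\]
The second bound settles the cases $j\le3$, so let $j\ge4$. For $i\le j-3$ we have $\lambda_i\le N^{1/8}$, and so $\|\Delta_iE_j\|_s\lesssim N^{-1/16}\lesssim2^{-j}$. For $i\ge j+3$ we have $\|\Delta_iE_j\|_s\lesssim N\lambda_{i-1}^{-1/2}\lesssim2^{-i}$.

It remains to show that $\|\Delta_i\Phi(g)\|_s\lesssim1$ for $|i-j|\le2$. Such a block consists of at most $4L$ dyadic blocks, all with index above $L/8$. Apply Lemma~\ref{lem:trunc} to each, and split its first sum at $l=L/16$. By Young's inequality and \eqref{eq:critical},
\[
\|\Delta_i\Phi(g)\|_s^2\lesssim\sum_{l>L/16}b_l^2+L\bigl(2^{-L/16}+L^{-2}\bigr)\Bigl(\sum_lb_l\Bigr)^2\lesssim1 .
\]
The last step uses that the indices $L/16<l\le L$ lie in the blocks $j-3,\dots,j$.
\end{proof}

\subsection{Necessity}\label{sec:nec}

Assume (ii). By Proposition~\ref{prop:baire}, $\theta(F_n)\to0$ along every dense sequence of distinct points. Let $\Gamma_N=(N^{-1}\Z/\Z)^d$. Let $\theta_p$ be the supremum of $\theta(F)$ over all designs containing a translate of $\Gamma_{2^p}$. We first show that
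\begin{equation}\label{eq:thetap}
\theta_p\to0\qquad(p\to\infty).
\end{equation}
The sequence $\theta_p$ is nonincreasing. If its limit exceeds some $\eps>0$, then by stationarity there is, for each $p$, a design $F\supset\Gamma_{2^p}$ with $\theta(F)>\eps$. The quantity $\cR(U_F)$ is a supremum of continuous functions of the points. We may therefore move the remaining points slightly so that $F\subset\Gamma_{2^{p'}}$ for some $p'>p$. Repeating this with $p'$ gives an increasing sequence of designs with dense union and $\theta>\eps$. This is a contradiction.

\medskip\noindent\emph{Step 1: condition {\rm(S)} holds in all cases.}
Put $Q=2^p$ and let $N>Q$. Let $k\neq l$ be congruent modulo $N$, and suppose that $|k|$, $|l|$ and $\dist(k,N\Z^d)$ are comparable to $N$. The constants below depend on this comparability, but not on $p$. The functional
\[
y=N^{-d}\sum_{x\in\Gamma_N}e_{-k}(x)\delta_x
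\]
has $y(e_{k'})=1$ if $k'\equiv k\pmod N$, and $y(e_{k'})=0$ otherwise. So $\|y\|\lesssim N^{-s}$. If $Q$ divides $N$, apply \eqref{eq:theta} with $F=\Gamma_N$ and $u=e_k-e_l$ to get
\begin{equation}\label{eq:alias}
|T(k)-T(l)|\lesssim\theta_p\,\bigl(T(k)+T(l)\bigr).
\end{equation}
For general $N$, take $F=\Gamma_N\cup\Gamma_Q$ and $u=(1-e_{Q\iota_1})(e_k-e_l)$. This gives
\begin{equation}\label{eq:alias2}
|T(k)-T(l)|\lesssim\theta_p\,\bigl(T(k)+T(l)+T(k+Q\iota_1)+T(l+Q\iota_1)\bigr).
\end{equation}

Now let $k,l$ be large frequencies of comparable size that differ only in coordinate $i$. Put $L=\max(|k|_\infty,|l|_\infty)$. Choose an integer $N\in[4L,5L]$ and let $N'=N+k_i-l_i$. Then $k+N\iota_i=l+N'\iota_i$. So $k$ and $l$ are linked through two pairs of the above kind, with moduli $N$ and $N'$.

If $l=k+Q\iota_1$, both moduli can be taken divisible by $Q$. Then \eqref{eq:alias} shows that, for each sufficiently large $p$, we have $T(k+Q\iota_1)\le2T(k)$ for all large $k$. Hence \eqref{eq:alias2} reduces to \eqref{eq:alias} for all large $N$, and $\limsup|T(k)/T(l)-1|\lesssim\theta_p$ for linked frequencies.

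Any $k$ can be changed into any $l$ of comparable size one coordinate at a time. If we begin with a largest coordinate of $l$, all intermediate frequencies have comparable size. Letting $p\to\infty$ proves (S).

\medskip\noindent\emph{Step 2: condition {\rm(V)} holds if $d=1$ and $\nu=n\in\N$.}
Let $\chi$ be smooth, equal to $1$ on $[-1/2,1/2]$ and supported in $(-1,1)$. For large $p$ and $p\le j\le q$, let $\psi_j$ be the periodization of $x^n\chi(2^jx)$. By \eqref{eq:crit}, this sequence has size $1$. Let $\Lambda=q-p+1$. Let $\beta\in\R^\Lambda$ be the component of $(1,\dots,1)$ orthogonal to $(w_j)_{j=p}^q$, so that $\sum\beta_j=|\beta|^2=\Lambda\,\omega(p,q)$.

Put $H=2^{-p}$ and $\eps=2^{-q-1}/n$. The function $u=\sum_jw_j\beta_j\psi_j$ vanishes on $F=\Gamma_{2^p}\cup\{\eps,\dots,n\eps\}$. By Lemma~\ref{lem:orth},
\[
\Bigl\|Tu-\sum_j\beta_j\psi_j\Bigr\|_s\lesssim|\beta|\sup_{j\ge p}\eta_j,\qquad \|Tu\|_s\lesssim|\beta| .
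\]
Let $y\in U_F$ be the $n$th divided difference at $0,\eps,\dots,n\eps$ minus the $n$th divided difference at $H,2H,\dots,(n+1)H$. Then $y(\psi_j)=1$ for all $j$. Each divided difference is an average of the $n$th derivative, divided by $n!$. It follows that $|y(e_k)|\lesssim H|k|^{n+1}$ and $|y(e_k)|\lesssim\min(|k|,1/\eps)^n$. Since $2s=2n+1$, we obtain
\[
\|y\|^2\lesssim\sum_{|k|\le1/H}H^2|k|+\sum_{1/H<|k|\le1/\eps}|k|^{-1}+\sum_{|k|>1/\eps}\eps^{-2n}|k|^{-2n-1}\lesssim\Lambda .
\]
Now \eqref{eq:theta} gives $\sum\beta_j\lesssim(\theta_p+\sup_{j\ge p}\eta_j)\Lambda^{1/2}|\beta|$. That is,
\[
\omega(p,q)^{1/2}\lesssim\theta_p+\sup_{j\ge p}\eta_j,
\]
which proves (V).

\medskip\noindent\emph{Step 3: the case $d\ge2$ and $s\ge3/2$.}
This covers the last two rows of the table. Let $N=2^p$, $M=2^q$ and $L=M/N$. If $s>3/2$, let $q\ge2p$ and $L'=1$. If $s=3/2$, let $3p\le q\le12p$ and $L'=N$. All limits below are taken as $p\to\infty$, uniformly in these $q$. Put
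\[
\Lambda=\sum_{l=1}^Ll^{2-2s}\asymp\sum_{l=1}^{L'}l^{2-2s},\qquad t=\frac1M\Bigl(\frac{L^{3-2s}}{\Lambda}\Bigr)^{1/2}.
\]
Then $Mt\to0$ and $t^2N^{2-2s}\Lambda=LM^{-2s}$. Consider the points
\begin{equation}\label{eq:zigzag}
x=\Bigl(\frac a{2M},\ \frac bN+(-1)^at,\ x'\Bigr),\qquad 0\le a<2M,\quad 0\le b<N,\quad x'\in(M^{-1}\Z/\Z)^{d-2}.
\end{equation}
They zigzag slightly around $N$ parallel hyperplanes. Let $y$ be the average of $(-1)^a\delta_x$ over these points.

We have $y(e_k)=0$ unless $N$ divides $k_2$ and $M$ divides all other coordinates of $k$. Always $|y(e_k)|\le1$, and $|y(e_k)|=|\sin(2\pi Nlt)|$ for $k=Nl\iota_2$. Since $2s>d$, the frequencies off the $k_2$-axis contribute $O(LM^{-2s})$ to $\|y\|^2$. Those on the axis contribute $O(t^2N^{2-2s}\Lambda+LM^{-2s})$. Hence
\[
\|y\|^2\lesssim LM^{-2s}=t^2N^{2-2s}\Lambda .
\]
Define
\[
u_1=\sum_{l=1}^{L'}l^{1-2s}w(Nl\iota_2)\sin(2\pi Nlx_2),\qquad
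u_2=\cos(2\pi Mx_1)\sum_{|l|\le L}\cos(2\pi Nlx_2).
\]
At the points \eqref{eq:zigzag} we have $u_i=(-1)^ay(u_i)$, and $y(u_i)>0$ for large $p$. Both functions vanish on $\Gamma_N+\iota_1/(4M)$. So $u=u_1/y(u_1)-u_2/y(u_2)$ vanishes on the design formed by \eqref{eq:zigzag} and this translate of $\Gamma_N$.

Because $Mt\to0$, direct computation gives
\[
y(Tu_1)\asymp Nt\Lambda,\qquad \|Tu_1\|_s^2\asymp N^{2s}\Lambda,\qquad y(u_2)\asymp L,\qquad\|u_2\|_s^2\asymp LM^{2s}.
\]
Therefore $\|y\|\|Tu_1\|_s\lesssim y(Tu_1)$ and $\|y\|\|u_2\|_s\lesssim y(u_2)$. Moreover,
\[
\frac{y(u_1)}{y(Tu_1)}=(1+o(1))\,\bar w_p,\qquad\text{where}\quad
\bar w_p=\frac{\sum_{l=1}^{L'}l^{2-2s}w(Nl\iota_2)}{\sum_{l=1}^{L'}l^{2-2s}}.
\]
The frequencies of $u_2$ satisfy $|k|\asymp M$, so (S) gives $\|Tu_2-u_2/w_q\|_s=o(\|u_2\|_s/w_q)$. Inserting these estimates in \eqref{eq:theta} yields
\[
\Bigl|\frac1{\bar w_p}-\frac1{w_q}\Bigr|\lesssim(\theta_p+o(1))\Bigl(\frac1{\bar w_p}+\frac1{w_q}\Bigr).
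\]
By \eqref{eq:thetap}, $w_q/\bar w_p\to1$.

If $s>3/2$, this holds uniformly in $q\ge2p$. So $(\log w_q)$ is a Cauchy sequence, and (S) gives (C). If $s=3/2$, take $p=\lfloor q/3\rfloor$. We find that $w_{q'}/w_q\to1$ uniformly for $q\le q'\le2q$, and (S) gives (L). This completes the proof of Theorem~\ref{thm:points}. \qed

\section{Applications}\label{sec:appl}

\subsection{Misspecified anisotropy and smoothness}

On $\T^d$ let $f(k)=(1+|k|^2)^{-s}$ and $\wt f(k)=(1+k\cdot\Sigma k)^{-s}$, where $\Sigma$ is positive definite with condition number $c$. Then $a_+/a_-=c^s$. For every predictand, the worst limiting ratio over all admissible observations is exactly $(1+c^s)^2/(4c^s)$. If $c>1$, condition (S) fails, so optimality fails for point observations as well. Condition (S) also fails for any two periodic Mat\'ern models with different smoothness parameters.

\subsection{Logarithmic perturbations}

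Let $f$ satisfy \eqref{eq:matern}, and let $\wt f=wf$, where $w$ is given for large $|k|$ as follows.
\begin{itemize}
\item The ratio $w=\log|k|$ satisfies (S) and none of the other conditions. Here $\omega(p,q)\to1/4$ as $q\to\infty$.
\item The ratio $w=\log\log|k|$ satisfies (V) and (L), but not (C). For (V), note that the variance of $\log j$ over an interval of positive integers is uniformly bounded.
\item The ratio $w=2+\sin(\log\log\log|k|)$ satisfies (V) and (L) as well as Assumptions~\ref{ass}.I--II, but not (C).
\end{itemize}
In the first two examples the Cameron--Martin spaces differ and $\kappa=\infty$. In the third, $\kappa=4/3$. Nevertheless, the last two working models are uniformly asymptotically optimal for all point designs in one dimension, and in two dimensions when $\nu\le1/2$. The first is so exactly in the top row of the table.

\subsection{Stationary fields on the whole space}

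Consider centered fields on $\R^d$ with positive spectral densities $f$ and $\wt f$, and let $\cV$ be the span of the point evaluations. Assumption~\ref{ass}.I means that $\wt f/f$ is essentially bounded above and away from zero. The operator $A$ is then multiplication by this ratio, and $a_\mp$ are its essential infimum and supremum. So $\kappa=1$ only if $\wt f$ is a constant multiple of $f$. In contrast to the compact case \cite[Section~6.1]{KB}, a misspecified Mat\'ern range parameter gives $\kappa>1$.

\section{Discussion}\label{sec:disc}

For general observations, the conditions of \cite{KB} cannot be weakened by fixing the predictand or by requiring nested observations. For point observations of periodic Mat\'ern-type fields, the answer depends on $d$ and $\nu$. The threshold $s=3/2$ for $d\ge2$ is the one above which normal derivatives of $H^s$ functions have traces on hyperplanes. The design \eqref{eq:zigzag} mixes such a derivative with oscillations at a much finer scale, and this forces the working model to weight the two scales correctly.

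Theorem~\ref{thm:points} is proved for stationary models on the torus. We have not proved its analogue on bounded Euclidean domains, nor a characterization in which the predictands are also restricted to point values.

Stationarity cannot simply be dropped from the last row of the table. Let $f(k)=(1+|k|^2)^{-s}$ and $\wt\varrho(x,x')=\sigma(x)\sigma(x')\varrho(x,x')$, with $\sigma$ smooth, positive and nonconstant. If $M$ is multiplication by $\sigma$ on $\cH$, then $A=M^*M$ differs from $M^2$ by a compact operator, so III fails. But $M^2U_F=U_F$. The normalized errors $g_n$ in \eqref{eq:angle} therefore satisfy $(g_n,y)=(g_n,(M^2-A)M^{-2}y)=o(\|y\|)$ for $y\in U_{F_n}$. Hence $\cR(U_F)\to1$ as $\fd(F)\to0$, in every dimension. A characterization of all nonstationary working models that are optimal for point observations remains open.

\end{document}
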